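# Chaotic itinerancy and robust power-law residence time distribution in globally coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** To explain how a power-law residence time distribution can survive a change of parameters, we study a deterministic model of chaotic itinerancy in which three distances from invariant subspaces evolve together. We show that the model, up to an arbitrarily small error, is an iterate of a globally coupled map. For an open set of local maps and coupling strengths, we prove that along almost every orbit in a trapping region the frequency of residence times longer than $t$ is of exact order $t^{-\kappa}$. The law is not truncated, although no splitting exponent vanishes. The exponent $\kappa$ is an explicit function of the splitting exponents and can be placed in any interval of positive numbers. We also discuss the difference from on-off intermittency and the role of Milnor attractors.

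---

Chaotic itinerancy (CI) is a motion in which an orbit wanders among several ordered states, called attractor ruins, and stays near each for a long and irregular time. It was found in optical turbulence, coupled maps and neural networks [1–3]. Attractor ruins are often modeled by Milnor attractors, which attract a set of positive measure but need not be stable [4,5].

The basic statistic of CI is the distribution of residence times. Namikawa [6] described the logarithmic distance from a ruin by one random walk, and the transitions among finitely many ruins by a Markov chain. He showed that the distribution averaged over all ruins is a superposition of truncated power laws. In his model the probability of a residence longer than $t$ is exponentially small if every ruin is unstable, and CI is transient if some ruin is a Milnor attractor. An untruncated power law appears only on the boundary between these cases, and it is then $t^{-1/2}$, as in on-off intermittency [7]. The corresponding rigorous results that we know, for skew products [8,9] and for Birkhoff sums [10], also require an exponent or a mean to vanish exactly. Recent work on CI in coupled maps is computational [11].

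In this paper we prove that an untruncated power law occurs without such tuning. We work with a deterministic system and make no Markov assumption on the transitions.

We first recall the globally coupled map (GCM) [2],

$$x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_t(j)),\tag{1}$$

which we write as $x_{t+1}=F(x_t)$. Fix a precision $\Delta>0$, and call two elements synchronized when they differ by less than $\Delta$. The resulting partition of the elements is the clustering condition. The residence times $\tau_1,\tau_2,\dots$ are the lengths of the successive maximal time intervals on which it is constant. These are the quantities measured numerically in [6]. The splitting exponent [12] of a coinciding pair of elements is the average of $\log|(1-\epsilon)f'(x_t(i))|$.

**Theorem.** *Let $N\ge18$, $0<\epsilon_0<1$, and let $J\subset(0,\infty)$ be a nonempty open interval. There are a smooth $f_0$, an integer $p$ and a nonempty open set $U\subset\mathbb R^N$ such that, for every $(f,\epsilon)$ close to $(f_0,\epsilon_0)$ in $C^3\times\mathbb R$, we have $F^p(\overline U)\subset U$ and the following hold.*

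*(a) $U$ contains three chaotic invariant sets $\Lambda_j$ of $F^p$, $j\in\mathbb Z/3\mathbb Z$, on which three given pairs of elements coincide. The splitting exponents $\lambda^j_i$ of pair $i$ on $\Lambda_j$ satisfy $\lambda^j_j>0$, $\lambda^j_{j+1}>0$ and $\lambda^j_{j-1}<0$. Almost every orbit in $U$ accumulates on each $\Lambda_j$ and converges to none of them.*

*(b) Put $D_j=\lambda^j_{j+1}/\lambda^j_j$ and $B_j=-\lambda^j_{j-1}/\lambda^j_j$. The product $M_3M_2M_1$ of the matrices below has eigenvalues $a^3$ and $-b^3$ with $b>a>1$, and $\kappa\in J$, where*

$$M_j=\begin{pmatrix}-D_j&1\\ B_j&0\end{pmatrix},\qquad \kappa=\frac{\log(b/a)}{\log a}.\tag{2}$$

*(c) For every small $\Delta$ there are $c,C>0$ such that, for almost every orbit in $U$ and all $t\ge1$,*

$$c\,t^{-\kappa}\le\liminf_{n\to\infty}\frac{\#\{k\le n:\tau_k>t\}}{n}\le\limsup_{n\to\infty}\frac{\#\{k\le n:\tau_k>t\}}{n}\le C\,t^{-\kappa}.\tag{3}$$

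Call minus the logarithm of the distance within a pair its *depth*. The mechanism behind the theorem is as follows.

- Near a ruin the three depths drift linearly, with Gaussian fluctuations. When one depth is used up, the orbit carries the other two to the next ruin.
- On average the carried depths are transformed by $M_j$. Along one ray they grow by the factor $a$ per ruin, while a deviation from the ray grows by the larger factor $b$.
- A large deviation destroys all depths. To reach depth $a^n$, the fluctuations must hit a target of size $(a/b)^n$.

Several ingredients have precedents. Cycles among chaotic sets are known as cycling chaos [13]. Linear maps for the logarithmic distances near such cycles and near heteroclinic networks were used in [14,15]. Polynomially rare passages through noisy heteroclinic networks were analyzed in [16]. In queueing theory, fluctuations can stabilize a system whose fluid limit has a divergent path [17], and light-tailed inputs can produce heavy tails [18,19]. We do not know of an earlier proof of a law such as (3) for an open set of GCMs.

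We now define the model. Fix $b_0>a_0>1$ with $\log(b_0/a_0)/\log a_0\in J$, and put $D=b_0-a_0$, $B=a_0b_0$. The state is $(\theta,Y)$ with $Y=(\psi,y,v)$. Here $\theta\in\mathbb R/\mathbb Z$ supplies chaos, $\psi\in\mathbb R/3\mathbb Z$ labels the ruin, $y$ lies in the closed ball of radius $1/2$ in $\mathbb R^{N-5}$, and $v\in[-1,1]^3$. The depths are $s_i=-\log|v_i|$. Choose smooth functions with values in $[0,1]$ such that

- $\chi(s)=0$ for $s\le2$ and $\chi(s)=1$ for $s\ge3$;
- $\beta_0(z)=1$ for $|z|\le0.2$ and $\beta_0(z)=0$ for $|z|\ge0.3$;
- $\beta_1(z)=1$ for $|z|\le0.06$ and $\beta_1(z)=0$ for $|z|\ge0.1$;
- $\beta_2(\theta)=1$ near $1/4$ and $\beta_2(\theta)=0$ near $3/4$;
- $\pi_1+\pi_2+\pi_3=1$, and $\pi_j(\psi)=1$ for $|\psi-j|\le0.4$.

Let $\Theta\ge1$ be smooth and nondecreasing, with $\Theta(s)=s$ for $s\ge3/2$. The map $G_0$ preserves the signs of the $v_i$ and is given by $\theta'=m\theta$, $y'=0$ and

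$$\begin{aligned}\psi'&=j+[1-\beta_0(z)\chi(s_j)](z+0.1)\qquad(\psi=j+z,\ |z|\le\tfrac12),\\ s_i'&=\Theta\Big(s_i+\sum_j\big[\pi_j(\psi)\Phi^j_i+L\,\beta_2(\theta)\beta_1(\psi-j-\tfrac12)K^j_i\big]\Big).\end{aligned}\tag{4}$$

With components listed in the order $(j,j+1,j-1)$,

$$\Phi^j=\big(-1,\ -D+\eta\cos2\pi\theta,\ -1+(B+1)\chi(s_{j+1})\big),\qquad K^j=(0,1,b_0).$$

We call the term containing $L$ the *kick*. We have $v_i'=A_iv_i$ with $A_i$ smooth and positive, because $s_i-s_i'$ does not depend on $s_i$ when $s_i$ is large.

The parameters are chosen in this order: $\eta>0$ small, $L$ large, a tolerance $\delta>0$ small, and the integer $m\ge1/\delta$ large. We then study any map $G$ that is sufficiently $C^3$-close to $G_0$ and preserves each set $\{v_i=0\}$. Such a map sends the phase space into its interior and has multipliers $A_i$ that are $C^2$-close to those of $G_0$. Constants in $O(\delta)$ may depend on $a_0,b_0,\eta,L$, but not on $m$. Other constants $c,C$ may change from line to line, and $\asymp$ means equality up to such factors.

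To describe typical orbits we use standard pairs [20]. Lift $\theta$ to $\mathbb R$, write $\theta'=m\theta+e$, and put

$$h=\theta+\sum_{k\ge0}m^{-k-1}e\circ G^k .$$

Then $h\circ G=mh$ and $|h-\theta|\le\delta$. The derivatives of the $Y$-components of $G$ are bounded independently of $m$. Hence the inequality $|\theta-\bar\theta|>|Y-\bar Y|$ between two points persists under iteration and forces $|\theta-\bar\theta|\to\infty$. It follows that

$$h(\theta,Y)=h(\bar\theta,\bar Y)\ \Longrightarrow\ |\theta-\bar\theta|\le|Y-\bar Y|,\tag{5}$$

and that $h$ is strictly increasing along graphs $Y(\theta)$ of small slope.

A *standard pair* $\ell$ is a graph $Y(\theta)$ along which $h$ runs over $[0,1]$, together with a probability density $\rho(\theta)$. We require the first three derivatives of $Y$ and the first two of $\log\rho$ to be bounded by $\delta$, and $|dv_i/d\theta|\le\delta|v_i|$. Cut the graph at $h=d/m$. By the chain rule, for large $m$ the images of the $m$ pieces are again standard pairs. The piece with *digit* $d\in\{0,\dots,m-1\}$ has probability at least $1/(2m)$.

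Thus we obtain a Markov chain $\ell_0,\ell_1,\dots$, where $\ell_n$ is the law of the orbit at time $n$ given its first $n$ digits. Segments $Y=\text{const}$ with uniform density are standard pairs. By Fubini's theorem, an almost sure statement for the chains starting from them holds for Lebesgue almost every orbit.

**Lemma 1.** *Suppose two sequences $\ell_k,\bar\ell_k$, $0\le k\le n$, have the same digits and lie in $\{|\psi-j|\le0.1,\ |v|\le\nu\}$, where $\nu\le e^{-3}$. Then points of $\ell_n$ and $\bar\ell_n$ with equal $h$ are within $C((2/3)^n+\nu)$ of each other. The same bound holds for the differences of the densities and of the digit probabilities.*

*Proof.* Call points with equal $h$ matched. Matched points are images of matched points. Let $d_k$ be the largest distance between their $(\psi,y)$-coordinates at time $k$. By (5), their full distance is at most $C(d_k+\nu)$. The $(\psi,y)$-components of $G_0$ are constant in this region, so $d_{k+1}\le O(\delta)(d_k+\nu)$ and $d_k\le C(2^{-k}+\nu)$.

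Now consider the vector $(dY/d\theta,\ d^2Y/d\theta^2,\ d\log\rho/d\theta)$. Its value at the image point is a $C^1$ function of the point and of its old value, with derivative $O(1/m)$ in the latter. Its largest difference $e_k$ at matched points therefore satisfies $e_{k+1}\le e_k/2+C(d_k+\nu)$. Since $d^2\log\rho/d\theta^2$ is bounded, the logarithmic derivatives of the densities are also close at equal $\theta$. Both densities have mass one, and the end points and cut points are matched. The claims follow. ∎

Next we construct the ruins. The set $\Omega_j=\{|\psi-j|\le0.1,\ v=0\}$ is forward invariant. Put $\Lambda_j=\bigcap_nG^n(\Omega_j)$. This set is chaotic, since $h$ maps it onto the circle and semiconjugates $G$ to multiplication by $m$.

Couple two chains in $\Omega_j$ digit by digit, as in [21]. After $n$ consecutive agreements, the next digits agree with probability at least $\max\{1/2,\,1-C(2/3)^n\}$. So each attempt succeeds forever with probability at least $c$, and the last disagreement has an exponential tail. An iterate of a standard pair is a mixture of standard pairs. Hence there are an invariant measure $\mu_j$ on $\Lambda_j$ and $\vartheta<1$ such that

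$$|E_\ell\,\varphi\circ G^n-\mu_j(\varphi)|\le C\|\varphi\|_{\rm Lip}\,\vartheta^n\tag{6}$$

for all standard pairs $\ell$ in $\Omega_j$ and all Lipschitz $\varphi$.

Put $\lambda^j_i=\mu_j(\log A_i)$. Standard densities are nearly uniform, so

$$(\lambda^j_j,\lambda^j_{j+1},\lambda^j_{j-1})=(1,D,-B)+O(\delta).$$

The matrix (2) with entries $D,B$ has eigenvalues $a_0$ and $-b_0$, which proves statement (b) for $G$. The left eigenvectors of $M_3M_2M_1$ give linear forms $R_j,Z_j$ in $X=(u,w)$ with

$$R_{j+1}M_j=aR_j,\qquad Z_{j+1}M_j=-bZ_j .\tag{7}$$

Their coefficients are within $O(\delta)$ of those of $w+a_0u$ and $w-b_0u$, respectively. For $s\in\mathbb R^3$ put

$$P_js=(s_{j+1}-D_js_j,\ s_{j-1}+B_js_j),\qquad\zeta_j=Z_{j+1}P_j .$$

Note that $P_j\lambda^j=0$.

**Lemma 2.** *For a standard pair in $\Omega_j$, let $S_n=\sum_{k<n}(\lambda^j-\log A)\circ G^k\in\mathbb R^3$. There is a martingale $\mathcal M_n$ with bounded increments such that $|\mathcal M_n-S_n|\le C$. Moreover $E(\zeta_j\mathcal M_n)^2=n\sigma_j^2+O(\sqrt n)$ with $\sigma_j>0$, uniformly in the pair.*

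*Proof.* By (6), $\mathcal A(\ell)=\sum_{n\ge0}E_\ell(\lambda^j-\log A)\circ G^n$ is bounded. The process

$$\mathcal M_n=E[S_n\mid\text{first $n$ digits}]+\mathcal A(\ell_n)-\mathcal A(\ell_0)$$

is a martingale. Since $G$ expands standard curves, $S_n$ varies by at most $C$ once $n$ digits are fixed. This gives the first assertion.

Let $\varphi=\zeta_j(\lambda^j-\log A)$ and $c_{i,r}=E_\ell[\varphi\circ G^i\cdot\varphi\circ G^{i+r}]$. Conditioning on $i+\lfloor r/2\rfloor$ digits and using (6) gives $|c_{i,r}|\le Ce^{-cr}$. Applying (6) to $\varphi\cdot\varphi\circ G^r$ gives a limit $c_r$ with $|c_{i,r}-c_r|\le C^{r+1}\vartheta^i$. Together these bounds give $\sum_{i,r}|c_{i,r}-c_r|\le C$. Therefore $E(\zeta_jS_n)^2=n\sigma_j^2+O(1)$, where $\sigma_j^2=c_0+2\sum_{r\ge1}c_r$.

If $\sigma_j=0$, then $\zeta_j\mathcal M_n$ is bounded in $L^2$, so $\zeta_jS_n$ is almost surely bounded. But almost surely the digit $0$ occurs in arbitrarily long runs, and along them $\varphi=-b_0\eta+O(\delta)$. This is a contradiction. ∎

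Let us follow an orbit with all $v_i\ne0$ from ruin to ruin. We read $\psi$ and $s$ at the end point $h=0$ of $\ell_n$. These values are within $O(\delta)$ of those on the orbit. They obey (4) with $\theta=d/m$, up to an error $O(\delta)$ per step. From here to the end of Lemma 4, the constants $c$, $C$ and $O(1)$ depend only on $a_0,b_0$.

A *phase* with label $j$ is a maximal time interval with $-0.2\le\psi-j<0.8$. Its *waiting part* lasts until $s_j\le s_*:=D+4$ for the first time. By (4), a phase begins with $\psi-j\le O(\delta)$, and $|\psi-j|=O(\delta)$ from the next step to the end of the waiting part.

After the waiting part, $s_j$ keeps falling until it is below $2$, and stays there, as long as $\psi-j\le0.4$. The label advances by at least $0.1-O(\delta)$ per step when $s_j\le2$ or $\psi-j\ge0.3$. So the rest of the phase has at most $C$ steps, and the next phase has label $j+1$ and begins with $s_j\le C$.

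We discard the first two phases of the orbit, which are finite by the same argument. Each later phase begins with $s_{j-1}\le C$. We describe its beginning by

$$X=(u,w)=(s_j,s_{j+1}),\qquad R=R_j(X),\qquad Z=Z_j(X),$$

and use primes for the next phase. We always have $R\asymp|X|$, $|Z|\le CR$ and $R'\le C(R+L)$, and the phase lasts at most $CR$ steps.

A phase *fails* if $s_{j+1}\le s_*$ at some time up to the end of its waiting part. Before failure, each step of the waiting part changes $P_js$ by $(\eta\cos(2\pi d/m),0)+O(\delta)$. Also, $P_js$ equals $M_jX+O(1)$ at the beginning of the phase and $X'+O(1)$ at its end. So in a phase that does not fail,

$$X'=M_jX+\xi,\qquad|\xi|\le C\eta R+C(1+L).\tag{8}$$

We call $\{|Z|\le c_0R\}$, with $c_0=a_0/(2b_0)$, the *cone*. Put $r(L)=C_1(1+L)$, where $C_1$ is large and depends only on $a_0,b_0,\eta$.

**Lemma 3.** *Consider a phase with $R>r(L)$. If it begins in the cone, it does not fail, its waiting part has at least $cR$ steps, $s_{j+1}\ge cR$ throughout that part, and $R'\ge(1+c)R$. If it begins outside the cone, then $R\le r(L)$ within at most $C$ phases. If no kick acts, $L$ may be replaced by $0$.*

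*Proof.* In the cone $u\ge cR$ and $w-D_ju\ge cR$. This follows from the identities $u=(R-Z)/(a_0+b_0)$ and $w-Du=(a_0R+b_0Z)/(a_0+b_0)$ for the unperturbed forms. Before failure, $s_{j+1}\ge(P_js)_1\ge cR-C\eta R-C$, so for small $\eta$ no failure occurs. The growth of $R$ follows from (7) and (8).

Outside the cone, (7) and (8) show that each phase that does not fail increases $R$ and multiplies $|Z|/R$ by at least $1+c$. Since $|Z|\le CR$, a failure occurs within $C$ phases.

During a waiting part, $s_{j+1}$ decreases by at least $D/2$ per step until it is below $2$, and then stays there. Hence a failure gives $u'\le C(1+L)$. The next phase has at most $C(1+L)$ steps, so $w''\le C(1+L)$. In the phase after that, $s_{j+1}$ falls below $2$ within $C(1+L)$ steps unless the waiting part ends first. From then on $s_{j-1}$ does not grow beyond $\max\{s_{j-1},2\}$ in the waiting part. That phase therefore ends with all depths at most $C(1+L)$. ∎

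The kick is used only to guarantee that the growing ray can be reached.

**Lemma 4.** *There is $C_2$ with the following property. For any $R_0,R_1$ there is $n_0$ such that, from the beginning of any phase with $R\le R_0$, some word of at most $n_0$ digits leads to the beginning of a phase with $R\ge R_1$ and $|Z|\le C_2$.*

*Proof.* Outside waiting parts we use the digit nearest $3m/4$, which turns the kick off, with one exception below. Consider a phase in the cone with $R>r(0)$. The quantity $\zeta_js$ begins at $-bZ+O(1)$ and ends at $Z'+O(1)$. In each of at least $cR$ steps, the digits nearest $0$ and $m/2$ let us change it by $\pm b_0\eta+O(\delta)$, with either sign. So for $c_1=c\eta$ and $C_1$ large we have two options:

- we can achieve $|Z'|\ge b|Z|+c_1R$;
- if $|Z|\le c_1R$, we can achieve $|Z'|\le C_2$, where $C_2\le c_1r(0)$.

The first option increases $|Z|/R$ by at least $cc_1$. Repeating it, and then using Lemma 3, we reach $R\le r(0)$ in a bounded time.

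In the following phase there is a step with $|\psi-j-\frac12|\le0.06$. At that step we use the digit nearest $m/4$. This gives $X'=L(1,b_0)+O(r(0))$. We choose $L$ so large that this implies $R'>r(0)$ and $|Z'|\le c_1R'$. Repeating the second option now makes $R$ as large as we wish. ∎

From now on, constants may depend on $G$. The next lemma describes the fluctuations during a residence at one ruin. Let $\mathcal N$ be a standard normal variable.

**Lemma 5.** *Consider a phase that begins in the cone with large $R$. Conditionally on the past, $P(|\xi|>R^{0.51})\le Ce^{-R^c}$. If $|\varphi^{(k)}|\le R^{-k/2}$ for $0\le k\le3$, then*

$$\big|E\varphi(Z'+bZ)-E\varphi(\sqrt V\mathcal N)\big|\le CR^{-0.1},\qquad V=\sigma_j^2u/\lambda^j_j .\tag{9}$$

*Proof.* Count time from the beginning of the phase. Let $n_1=2\lceil R^{1/4}\rceil$, and let $T\le CR$ be the first time with $s_j\le R^{1/4}$. Between times $n_1/2$ and $T$, all depths exceed $cR^{1/4}$.

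At time $n_1/2$, start a standard pair in $\Omega_j$ and feed it the same digits. By Lemma 1, between times $n_1$ and $T$ its points and its digit probabilities are within $Ce^{-cR^{1/4}}$ of the true ones. We can therefore couple the true chain, from time $n_1$ on, with a genuine chain in $\Omega_j$. Outside an event of probability $Ce^{-R^c}$, the digits agree until $T$. Lemma 2 then gives

$$s(n)-s(n_1)=-(n-n_1)\lambda^j+\mathcal M_{n-n_1}+O(1)\qquad(n_1\le n\le T).$$

We apply Azuma's inequality twice, discarding events of probability $Ce^{-R^c}$. First, $|\mathcal M_n|\le R^{0.505}$ for $n\le CR$. Hence $T-n_1=n_*+O(R^{0.505})$, where $n_*=\lfloor u/\lambda^j_j\rfloor$. Second, $\mathcal M$ oscillates by at most $R^{0.3}$ on this window around $n_*$. The steps before $n_1$ and after $T$ contribute $O(R^{1/4})$ to $\xi$. Thus

$$\xi=P_j\mathcal M_{n_*}+O(R^{0.3}),\qquad Z'+bZ=\zeta_j\mathcal M_{n_*}+O(R^{0.3}).$$

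This proves the first claim.

For (9) we use Lindeberg's replacement method on blocks of length $k=\lfloor R^{1/5}\rfloor$. Given the past, the increment of $\zeta_j\mathcal M$ over a block has mean zero and modulus at most $Ck$. Its variance is $k\sigma_j^2+O(\sqrt k)$, by Lemma 2 applied to the current pair. By Taylor's formula, replacing one block by a normal variable costs $C(\sqrt k/R+k^3/R^{3/2})$. There are at most $CR/k$ blocks, so the total is $O(R^{-0.1})$. The remainder $O(R^{0.3})$ costs $O(R^{-0.2})$. ∎

We now combine successive ruins. Since $u$ is a linear combination of $R$ and $Z$, we have $V=V_jR+O(|Z|)$ with $V_j>0$. Define $\gamma_j=\sum_{k\ge0}a^kb^{-2k-2}V_{j+k}$, so that $b^2\gamma_j=a\gamma_{j+1}+V_j$. Let $\Gamma(Z,Q)=Q^{-1/2}e^{-Z^2/2Q}$ and $\iota=0.01/(2+\kappa)$. For $\alpha\ge0$ put

$$Q=\alpha^2R^{2+2\kappa}+\gamma_jR,\qquad H_\alpha=R^{1+\kappa}\Gamma(Z,Q),\qquad W=R^{-\iota}\int_0^\infty H_\alpha\,\alpha^{\iota-1}d\alpha .$$

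Substitute $l=\alpha R^{1+\kappa}$. The inequality $\Gamma\le C/(\sqrt Q+|Z|)$ gives an upper bound for $W$, and the range $l\asymp\sqrt R+|Z|$ gives a lower bound. The result is

$$W\asymp R^{1+\kappa-0.01}\,(\sqrt R+|Z|)^{\iota-1}.\tag{10}$$

**Lemma 6.** *If $R_0$ is large, then for every phase in the cone with $R>R_0$ and every $\alpha>0$,*

$$E(H_\alpha'+W')\le H_\alpha+W,\qquad E(H_\alpha'-W')\ge H_\alpha-W .$$

*Proof.* We first show that, uniformly in $\alpha$,

$$|EH_\alpha'-H_\alpha|\le C\,\frac{R^{1+\kappa-0.05}}{\sqrt Q+|Z|}.\tag{11}$$

We always have $R'\asymp R$, so $H'_\alpha\le CR^{1+\kappa}Q^{-1/2}$. Also $\sqrt Q+|Z|\le CR\sqrt Q$. Hence the event $|\xi|>R^{0.51}$ is negligible in (11).

If $|Z|>R^{0.02}\sqrt Q$, then off this event $|Z'|\ge|Z|$. Both $H_\alpha$ and $H_\alpha'$ are then at most $CR^{1+\kappa}Q^{-1/2}e^{-cR^{0.04}}$, and (11) holds.

If $|Z|\le R^{0.02}\sqrt Q$, we make three replacements in $EH'_\alpha$ and measure the errors in units of $R^{1+\kappa}Q^{-1/2}$.

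1. Replacing $R'$ by $aR$ costs $O(R^{-0.49})$.
2. Replacing $Z'$ by $-bZ+\sqrt V\mathcal N$ costs $O(R^{-0.1})$, by (9) and $Q\ge cR$.
3. Replacing $V$ by $V_jR$ costs $O(|Z|/Q)=O(R^{-0.48})$.

Since $a^{1+\kappa}=b$, the Gaussian integral that remains equals

$$bR^{1+\kappa}\,\Gamma\big(bZ,\ b^2\alpha^2R^{2+2\kappa}+a\gamma_{j+1}R+V_jR\big)=bR^{1+\kappa}\,\Gamma(bZ,b^2Q)=H_\alpha .$$

This proves (11).

Integrate (11) against $\alpha^{\iota-1}d\alpha$ and use $R'\ge(1+c)R$. For large $R$ we obtain

$$EW'\le(1+c)^{-\iota}(1+CR^{-0.05})W\le(1-c')W .$$

By (10), the right side of (11) is at most $CR^{-0.04}W$, which is less than $c'W$ for large $R$. ∎

Fix $R_0\ge r(L)$ large. Starting from a given phase, let $R^*$ be the largest value of $R$ up to the first phase with $R\le R_0$.

**Lemma 7.** *Uniformly over starting phases with bounded $R$, we have $P(R^*>t)\le Ct^{-\kappa}$. If $R_1$ is large, then uniformly over starting phases with $R\ge R_1$ bounded and $|Z|\le C_2$, we also have $P(R^*>t)\ge ct^{-\kappa}$ for $t\ge1$.*

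*Proof.* We may assume that $t$ is large and, by Lemma 3, that the start is in the cone with $R>R_0$. Put $\alpha=t^{-\kappa}$. Stop at the first phase that is outside the cone or has $R\ge t$. This takes a bounded number of phases, because $R$ grows geometrically in the cone.

If we stop with $R\ge t$, then $R\asymp t$, $Q\asymp t^2$ and $|Z|\le Ct$, so $\alpha H_\alpha\ge c$. If we stop with $R<t$, then $R^*\le Ct$ by Lemma 3. At the start, $H_\alpha+W\le C$. Optional stopping for $H_\alpha+W$ therefore gives $P(R^*>Ct)\le C\alpha$, which is the upper bound.

For the lower bound, at the start $H_0\ge cR^{1/2+\kappa}$, while $W\le CR^{1/2+\kappa-0.005}$ by (10). So $H_\alpha-W\ge1$ there, if $R_1$ and then $t$ are large. We always have $\alpha H_\alpha\le1$. At a stop outside the cone, the inequality $\Gamma\le CQ/|Z|^3$ gives

$$\alpha H_\alpha\le C(R/t)^{3\kappa}+C\alpha R^{\kappa-1}.$$

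The last term is at most $\alpha W$, since $W\ge cR^{\kappa-0.01}$ and $R_0$ is large. Optional stopping for $H_\alpha-W$ yields

$$t^{-\kappa}\le C\,E\min\{1,(R^*/t)^{3\kappa}\}.$$

By the upper bound, the event $R^*\le\varrho t$ contributes at most $C\varrho^{2\kappa}t^{-\kappa}$ to this expectation. For a small fixed $\varrho$ we conclude that $P(R^*>\varrho t)\ge ct^{-\kappa}$. ∎

We next realize the model in the GCM. With $g=(1-\epsilon_0)f$ and $\omega=\epsilon_0/((1-\epsilon_0)N)$, Eq. (1) reads

$$x_i'=g(x_i)+\omega\sum_jg(x_j).$$

Suppose for the moment that each element may use its own function $g_i$ at each step. Number the elements $0,\dots,N-1$. Group those with $i\ge1$ into *registers*, namely three pairs and $N-7$ single elements. The two members of a pair must use the same function, and its derivative must not vanish.

In one step take $g_0=0$ and $g_i=\varphi_i$ for $i\ge1$, and let $S=\sum_{i\ge1}\varphi_i(x_i)$. Element $0$ then holds $\omega S$. In the next step take $g_i=\mathrm{id}$ for $i\ge1$, and

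$$g_0(\omega S)=\Xi(S)/\omega-(2+(N-1)\omega)S,$$

where $\Xi$ is any smooth function. The two steps together give

$$x_i\mapsto\varphi_i(x_i)+\Xi(S)\qquad(i\ge1).\tag{12}$$

The old value of $x_0$ is irrelevant. If $\Xi=0$, the new values satisfy $x_0+(2+N\omega)\sum_{i\ge1}x_i=0$.

Compositions of the maps (12) approximate, in $C^3$ on compact sets, the following operation: *add to one register any smooth function of the sums of the members of the other registers.* To see this, multiply each element $i$ outside the target register by $k_i/\varepsilon'$, where $k_i\neq0$ is constant on registers. Apply (12) with $\varphi_i=\mathrm{id}$ and $\Xi(S)=\Xi_0(\varepsilon'S)$, and undo the multiplication. As $\varepsilon'\to0$, the result converges to the addition of $\Xi_0(\sum k_ix_i)$ to the target register alone. Every polynomial is a sum of powers of linear forms with nonzero coefficients, and polynomials are dense in $C^3$ on compact sets. This proves the claim. The use of such ridge functions is standard in neural network theory [22].

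Let four single registers hold $\mathsf c=(r_1e^{2\pi i\theta},r_2e^{2\pi i\psi/3})\in\mathbb R^4$, and let $v_i$ be half the difference within pair $i$. Use seven further single registers $\tilde{\mathsf c}\in\mathbb R^4$ and $q\in\mathbb R^3$ as workspace. Together with element $0$, this requires $18$ elements. The vector $y$ consists of $r_1-1$, $r_2-1$, the centers of the pairs, the workspace, the unused elements, and $x_0+(2+N\omega)\sum_{i\ge1}x_i$.

In (4), $\psi'$ and the $A_i$ are even in each component of $v$ and do not depend on that component when it is near $0$. So they are smooth functions of $\mathsf c$ and the numbers $\cosh v_i$. The following sequence of operations computes $G_0$.

1. Set the workspace and the unused elements to zero.
2. Add the center of pair $i$ to $q_i$, subtract $q_i$ from the pair, and set $q_i$ to zero. The pair is now $(v_i,-v_i)$.
3. Apply $\exp$ to the pair, add its center to $q_i$, and apply $\log$ to the pair. Now $q_i=\cosh v_i$.
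4. Add the new value of $\mathsf c$, a function of $(\mathsf c,q)$, to $\tilde{\mathsf c}$.
5. To pair $i$ apply $x\mapsto\log(2+x)$, add $\log A_i(\mathsf c,q)$, apply $\exp$, and subtract $2A_i(\mathsf c,q)$. The pair is now $(A_iv_i,-A_iv_i)$.
6. Set $\mathsf c$ to zero, add $\tilde{\mathsf c}$ to it, and set the workspace to zero.

The logarithms are extended from the relevant intervals to diffeomorphisms of $\mathbb R$. We have shown that some sequence of $p$ steps, with functions $g_{k,i}$, is as close to $G_0$ in $C^3$ as we wish.

It remains to use a single function. All values that occur in the $p$ steps are bounded. Choose offsets $o_k\in\mathbb R^N$, with $o_p=o_0$, that are equal within pairs and otherwise very far apart for different elements and different $k<p$. Let $\tilde o_k$ solve $\tilde o_k(i)+\omega\sum_j\tilde o_k(j)=o_{k+1}(i)$. On the relevant intervals, which are at distance at least $1$ from each other, define

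$$g(o_k(i)+x)=g_{k,i}(x)+\tilde o_k(i).$$

Extend $g$ smoothly to $\mathbb R$, and put $f_0=g/(1-\epsilon_0)$. Let $U$ be the interior of the phase space of the model, translated by $o_0$.

Every GCM preserves the equality of two elements. So for all $(f,\epsilon)$ near $(f_0,\epsilon_0)$, the map $G=F^p$ on $\overline U$ is of the kind studied above. Its $\lambda^j_i$ are $p$ times the splitting exponents, and this factor cancels in (2). Only the three pairs can synchronize. During the $p$ steps of one iterate, the distance within pair $i$ stays within constant factors of $|v_i|$.

We can now average over all ruins. Take $\Delta$ so small that pair $j-1$ is not synchronized at the beginning of a phase with label $j$. Take $R_1>R_0$ so large that Lemma 7 applies and that $R\ge R_1$ forces some pair to be synchronized.

By Lemmas 3 and 7, almost every orbit returns to $R\le R_0$ infinitely often. Cut the orbit into *episodes*. Each begins at a phase with $R\le R_0$ and ends at the first such phase that begins at least $n_0$ steps later. Let $\hat R$ be the largest $R$ in an episode. The word of Lemma 4 occurs with probability at least $(2m)^{-n_0}$. So Lemma 7 gives, conditionally on the past,

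$$P(\hat R>t)\asymp t^{-\kappa}\qquad(t\ge1).\tag{13}$$

By Lemma 3, an episode consists of a bounded number of phases with bounded $R$, then a run in the cone with geometric growth, then a bounded number of final phases. If $\hat R>t\ge1$, at most $C(1+\log(\hat R/t))$ of these phases have $R>t$. By (13), the number of phases with $R>t$ has conditional mean at most $Ct^{-\kappa}$ and bounded conditional second moment. Taking $t=1$ bounds the total number of phases in the same way. We use the strong law of large numbers for martingale differences to turn such conditional bounds into almost sure bounds on averages over episodes.

The clustering condition changes at most $C$ times per phase. Indeed, a change requires some depth to be within $C$ of $-\log\Delta$. In a waiting part $s_j$ and $s_{j+1}$ decrease through this band with speed at least $c$. The depth $s_{j-1}$ first increases and then possibly decreases with speed at least $c$, with a bounded number of steps in between. The rest of the phase has bounded length.

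For the upper bound in (3), consider a residence longer than $t$. There are two cases.

- *Some pair is synchronized.* Then the residence meets at most three phases, since that pair is split at the beginning of every third phase. One of these phases has $R>ct$, and each phase meets at most $C$ residences. So the average number of such residences per episode is at most $Ct^{-\kappa}$.
- *No pair is synchronized.* Then all depths are bounded during the residence, so each episode contributes a bounded time to it. The residence therefore covers at least $ct-C$ consecutive episodes in which the word of Lemma 4 is not followed. The frequency of such runs is exponentially small in $t$. Here the strong law is applied to each residue class of episodes modulo the length of the run.

For the lower bound, an episode with large $\hat R>Ct$ contains a phase in the cone whose waiting part lasts a large multiple of $t$. Pair $j+1$ is synchronized throughout that part, and there are at most $C$ changes. So this part meets a residence longer than $t$, and one such residence can serve at most three episodes. By (13), the average number of residences longer than $t$ per episode is at least $ct^{-\kappa}$.

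These estimates also show that the total number of residences in the first $n$ episodes is $\asymp n$ for large $n$. Dividing by it gives (3).

Finally, $\hat R$ is almost surely unbounded, and a long run in the cone passes through all three labels. The orbit therefore stays arbitrarily long in arbitrarily small neighborhoods of each $\Omega_j$, so it accumulates on each $\Lambda_j$. It converges to none of them, because every phase is finite. This completes the proof of the theorem.

Let us compare the result with on-off intermittency. There the power law comes from one long excursion of a walk with zero drift. Its exponent is $1/2$, and any drift cuts it off. Here every ruin has nonzero drifts, and a single residence is almost determined by the depths at its beginning. The power law comes from the depths carried from one ruin to the next, which the model of [6] resets at each transition. For $\kappa\ne1/2$, the law (3) is not a finite superposition of the distributions found in [6]. For $\kappa\le1$, the lower bound shows that the mean residence time is infinite on an open set of GCMs.

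The theorem also bears on the question, raised in [6], of whether CI requires Milnor attractors. In our systems the itinerancy never ends, and yet no ruin attracts a subset of $U$ of positive measure.

Some questions remain open. Our local map is constructed for the purpose, and we do not claim the theorem for the logistic map. The ruins are visited in cyclic order, so the irregularity lies in the residence times and in the moments at which the clusters break up. We have determined the order of the tail, but not the existence of the limiting frequencies or of a constant prefactor. Since (2) involves only splitting exponents, it can be tested in other models in which several clusters are unstable at once.

---

[1] K. Ikeda, K. Otsuka, and K. Matsumoto, Prog. Theor. Phys. Suppl. **99**, 295 (1989).

[2] K. Kaneko, Physica D **41**, 137 (1990).

[3] I. Tsuda, World Futures **32**, 167 (1991).

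[4] K. Kaneko and I. Tsuda, Chaos **13**, 926 (2003).

[5] J. Milnor, Commun. Math. Phys. **99**, 177 (1985).

[6] J. Namikawa, *Chaotic itinerancy and power-law residence time distribution in stochastic dynamical system*, arXiv:nlin/0410023.

[7] J. F. Heagy, N. Platt, and S. M. Hammel, Phys. Rev. E **49**, 1140 (1994).

[8] A. J. Homburg and V. Rabodonandrianandraina, *On-off intermittency and chaotic walks*, arXiv:1803.02091.

[9] P. G. Barrientos and R. R. Chavez, *Historical behavior of skew products and arcsine laws*, arXiv:2501.00266.

[10] I. Grama, J.-F. Quint, and H. Xiao, *Conditioned limit theorems for hyperbolic dynamical systems*, arXiv:2110.09838.

[11] W. Jaworek and P. Pilarczyk, *Set-oriented approach to the analysis of chaotic itinerancy*, arXiv:2608.17905.

[12] K. Kaneko, Physica D **77**, 456 (1994).

[13] M. Dellnitz, M. Field, M. Golubitsky, A. Hohmann, and J. Ma, Int. J. Bifurcation Chaos **5**, 1243 (1995).

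[14] P. Ashwin and A. M. Rucklidge, Physica D **122**, 134 (1998).

[15] T. Chawanya, Prog. Theor. Phys. **94**, 163 (1995).

[16] Y. Bakhtin, H.-B. Chen, and Z. Pajor-Gyulai, *Rare transitions in noisy heteroclinic networks*, arXiv:2205.00326.

[17] M. Bramson, *A positive recurrent reflecting Brownian motion with divergent fluid path*, arXiv:1010.1751.

[18] D. Gamarnik and S. Meyn, *On exponential ergodicity of multiclass queueing networks*, arXiv:math/0612544.

[19] I. MacPhee, M. Menshikov, D. Petritis, and S. Popov, Ann. Appl. Probab. **18**, 2131 (2008).

[20] D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004).

[21] X. Bressaud, R. Fernández, and A. Galves, Electron. J. Probab. **4**, no. 3 (1999).

[22] A. Pinkus, Acta Numerica **8**, 143 (1999).
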